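\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inte}{\operatorname{int}}
\newcommand{\del}{\partial}
\newcommand{\ncl}[2]{\mathcal N(#1,#2)}

\title{On end compressibility and the 1-handles of open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Funar and Gadgil that weakly
geometrically simply connected open manifolds are end compressible,
and that the converse holds for simply connected manifolds of
dimension $n\neq 4$. Their statement asserts further that such
manifolds (irreducible, if $n=3$) have proper handle decompositions
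without 1-handles. We prove this for $n\leq 3$ and show that it is
false for every $n\geq 5$. In those dimensions a simply connected open
manifold has such a decomposition exactly when it has the Tucker
property.
\end{abstract}

\noindent
A simply connected open manifold need not be an increasing union of
compact simply connected pieces, as the Whitehead manifold shows.
L.~Funar and S.~Gadgil (\cite{FG}) found an algebraic condition,
\emph{end compressibility}, which detects from one given exhaustion
whether such pieces exist.

\vspace{0.2cm}\noindent
We show here that their criterion is essentially van Kampen's theorem.
Let $T$ be a term of the exhaustion. The condition says that $\pi_1(T)$
is killed when it is amalgamated, along $\del T$, with some finitely
generated subgroup of the fundamental group of the outside. Finitely
many relations then suffice to kill it, so $T$ becomes simply
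connected after finitely many 1-cells and 2-cells are attached on the
outside. General position finishes the proof in dimension at least 5,
and a tower finishes it in dimension 3.

\vspace{0.2cm}\noindent
One clause of the main theorem of \cite{FG} is not proved here, because
it is false. For $n\geq 5$ one cannot always pass from a simply
connected exhaustion to a proper handle decomposition without
1-handles. We give a counterexample and determine exactly when the
passage is possible.

\tableofcontents

\section{Statements of the results}

\noindent
We work in the PL category. An \emph{open} manifold is connected,
non-compact and without boundary. A \emph{domain} is a compact
connected submanifold of codimension zero. An \emph{exhaustion} of $W$
is a sequence of domains $T_i\subset\inte T_{i+1}$ with union $W$.

\begin{definition}
An open manifold $W$ is \emph{geometrically simply connected}
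(\emph{g.s.c.}) if it has a proper handle decomposition without
1-handles. Thus there are domains $X_0\subset X_1\subset\cdots$ such
that $X_0$ is a ball, $X_{i+1}$ arises from $X_i$ by adding a collar
and finitely many handles of index at least 2, and every compact set
lies in some $X_i$.
\end{definition}

\begin{definition}
An open manifold is \emph{weakly geometrically simply connected}
(\emph{w.g.s.c.}) if every compact set lies in a compact simply
connected subpolyhedron or, equivalently (take a regular
neighborhood), in the interior of a simply connected domain.
\end{definition}

\noindent
Clearly g.s.c.\ implies w.g.s.c., which implies simply connected. End
compressibility is recalled in Definition~\ref{def:end}. Our main
purpose is a simple proof of:

\begin{theorem}[Funar--Gadgil]\label{main}
Let $W$ be an open $n$-manifold.
\begin{enumerate}
\item[(a)] If $W$ is w.g.s.c., then it is end compressible.
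\item[(b)] If $n\neq 4$ and $W$ is simply connected and end
compressible, then it is w.g.s.c.
\item[(c)] If in (b) we have $n\leq 3$, with $W$ irreducible when
$n=3$, then $W$ is g.s.c.
\end{enumerate}
\end{theorem}

\noindent
There is no restriction on the number of ends. Parts (a) and (b) are
the theorem as it appears in the body of \cite{FG} (Theorem~3.15
there). The version in its first section (Theorem~1.3 there) also
concludes that $W$ is g.s.c.\ when $n\geq5$. However:

\begin{theorem}\label{example}
For every $n\geq 4$ there is an open $n$-manifold which is w.g.s.c.,
hence simply connected and end compressible, but not g.s.c.
\end{theorem}

\noindent
Say that $W$ has the \emph{Tucker property} if, for every domain $T$,
each component of $W-\inte T$ has finitely generated fundamental
group. This is precisely the missing hypothesis:

\begin{theorem}\label{tucker}
A simply connected open manifold of dimension $n\geq5$ is g.s.c.\ if
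and only if it has the Tucker property.
\end{theorem}

\begin{remark}
The step which fails is \cite[Proposition~2.13]{FG}. Its proof takes
the pair $(M'-\inte M,\del M)$ to be 1-connected whenever
$M\subset\inte M'$ are simply connected domains. Van Kampen's theorem
gives only that $\pi_1(\del M)$ generates $\pi_1(M'-\inte M)$
\emph{normally}. The equivalence of w.g.s.c.\ and g.s.c.\ is quoted in
\cite{FO} and used in \cite{FLR}, and we know of no earlier
correction. We make no claim about universal coverings of compact
manifolds, which are the concern of those two papers.
\end{remark}

\begin{remark}
The plan of enlarging a domain by cells of dimensions 1 and 2 comes
from \cite{FG}, and Lemma~\ref{alg} sharpens their Proposition~3.5.
Their treatment involves a transfinite series of subgroups, normal
forms in free products, Neumann's theorem on finite presentations, and
handle decompositions in both directions. In dimension 3 it passes
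through $W\times D^2$, the proper homotopy invariance of the
w.g.s.c., and Po\'enaru's Dehn-type lemma (\cite{Po}). Our proof of
Theorem~\ref{main} uses none of these. Besides basic PL topology and
van Kampen's theorem it needs only the Kurosh subgroup theorem (for
disconnected boundaries) and the loop and sphere theorems (for $n=3$).
\end{remark}

\begin{remark}
Several other ideas below are borrowed. The polyhedron of
Proposition~\ref{cells} is a quasi-simple filtration in the sense of
Brick and Mihalik (\cite{BM}). Its construction is close in spirit to
the theorem of Mihalik and Tschantz (\cite{MT}) that the Tucker
property yields such filtrations, and its embedding for $n\geq5$ is as
in \cite[Proposition~3.2]{FO}. The tower is Papakyriakopoulos'; it was
applied to questions of this kind in \cite{Po} and, followed by the
sphere theorem as here, by Funar and Thickstun (\cite{FT}). The case
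$n=3$ of Lemma~\ref{exist} is a form of a classical theorem of
McMillan (\cite{Mc}), credited to Luft in \cite{FG}, and we claim no
novelty for its proof. The case $n\geq4$ of that lemma and the proof
of Theorem~\ref{tucker} adapt Siebenmann's way of improving
neighborhoods of an end (\cite{Si}). The exhaustions built in the
latter proof are those called pl-gsc in \cite{FLR}, and the easy half
of Theorem~\ref{tucker} is in \cite[\S3.2]{FO}.
\end{remark}

\subsection*{Outline of the paper}

\noindent
Section~2 contains the definitions and the whole proof of
Theorem~\ref{main}. Section~3 gives the counterexample and the proof
of Theorem~\ref{tucker}.

\section{End compressibility and the w.g.s.c.}

\subsection{Algebraic preliminaries}

\noindent
Consider homomorphisms $\varphi:A\to B$ and $\psi:A\to C$, with $A$
finitely generated, and put $K=\ker\varphi$. We write $\ncl{X}{G}$ for
the normal closure of $X$ in a group $G$.

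\begin{definition}[\cite{FG}]
The pair $(\varphi,\psi)$ is \emph{strongly compressible} if
$\varphi(\ker\psi)=\varphi(A)$. It is \emph{stably compressible} if,
for some finitely generated free group $F$ and some $\beta:F\to C$,
the pair
\[
\varphi*1:A*F\to B*F,\qquad \psi*\beta:A*F\to C
\]
is strongly compressible.
\end{definition}

\noindent
Call a subgroup $H\subset C$ a \emph{witness} if it is finitely
generated, contains $\psi(A)$, and satisfies $\ncl{\psi(K)}{H}=H$.

\begin{lemma}\label{alg}
The pair $(\varphi,\psi)$ is stably compressible if and only if it has
a witness.
\end{lemma}

\begin{proof}
Put $\Phi=\varphi*1$, $\Psi=\psi*\beta$ and $H=\Psi(A*F)$. Strong
compressibility of $(\Phi,\Psi)$ means that
$\ker\Phi\cdot\ker\Psi=A*F$, which in turn means that
$\Psi(\ker\Phi)=H$. Now $\ker\Phi=\ncl{K}{A*F}$, so
$\Psi(\ker\Phi)=\ncl{\psi(K)}{H}$. As $F$ and $\beta$ vary, $H$ runs
through all finitely generated subgroups containing $\psi(A)$.
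\end{proof}

\noindent
The next lemma is needed only for domains with disconnected boundary.

\begin{lemma}\label{split}
Suppose that $A=A_1*\dots*A_m$, $C=C_1*\dots*C_m$ and
$\psi(A_j)\subset C_j$. If there is a witness, there is one of the
form $H_1*\dots*H_m$, with $H_j$ finitely generated and
$\psi(A_j)\subset H_j\subset C_j$.
\end{lemma}

\begin{proof}
Let $H$ be a witness and put $H_j=H\cap C_j$. By the Kurosh subgroup
theorem (\cite[\S I.5.5]{Se}), $H$ is the free product of a free group
and the groups $H\cap xC_jx^{-1}$, where for each $j$ the element $x$
runs through suitable representatives of $H\backslash C/C_j$, one of
which may be taken to be $1$. So $H$ retracts onto $H'=H_1*\dots*H_m$.
The retraction fixes $\psi(A)\subset H'$, hence $H'$ is a witness.
Each $H_j$ is a quotient of $H'$ and so is finitely generated.
\end{proof}

\subsection{Domains generated by their boundary}

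\noindent
From now on $W$ is a simply connected open $n$-manifold. Let $T$ be a
domain with boundary components $S_1,\dots,S_m$. No loop crosses an
$S_j$ exactly once, so distinct $S_j$ lie in distinct components of
$W-\inte T$. Hence, if $T'$ is a domain with $T\subset\inte T'$, then
$T'-\inte T$ has exactly $m$ components $V_1,\dots,V_m$, and
$V_j\cap T=S_j$. Choose a base point in each $S_j$, and paths in $T$
joining these points to a base point of $T$. The inclusions induce
\[
\varphi:A=\mathop{\ast}_j\pi_1(S_j)\to B=\pi_1(T),\qquad
\psi:A\to C=\mathop{\ast}_j\pi_1(V_j).
\]
We call $T$ \emph{$\del$-generated} if the paths can be chosen so that
$\varphi$ is onto, and we then choose them so. The pair $(T',T)$ is
\emph{stably compressible} if $(\varphi,\psi)$ is.

\begin{definition}[\cite{FG}]\label{def:end}
$W$ is \emph{end compressible} if every exhaustion by $\del$-generated
domains has a subsequence in which all consecutive pairs are stably
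compressible.
\end{definition}

\noindent
In \cite{FG} each $V_j$ is also required to meet $T$ in a single
component. We have just seen that this is automatic.

\vspace{0.2cm}\noindent
Glue connected complexes $Y_j\supset S_j$ to $T$ along the $S_j$. By
van Kampen's theorem the fundamental group of the result is the
pushout of $B\leftarrow A\to D$, where $D=\mathop{\ast}_j\pi_1(Y_j)$.
If $T$ is $\del$-generated, then $B=A/K$, and therefore
\begin{equation}\label{vk}
\pi_1(T\cup Y_1\cup\dots\cup Y_m)=D/\ncl{\text{image of }K}{D}.
\end{equation}

\noindent
To use Definition~\ref{def:end} we must know that it is not vacuous.

\begin{lemma}\label{exist}
If $n\geq3$, every domain $R\subset W$ lies in the interior of a
$\del$-generated domain. Hence $W$ has an exhaustion by such domains.
\end{lemma}

\begin{proof}[Proof for $n\geq4$]
Add to $R$ the compact components of $W-\inte R$. Choose a domain $R'$
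with $R\subset\inte R'$ and $\pi_1(R)\to\pi_1(R')$ trivial. Each
component $V_j$ of $R'-\inte R$ meets $\del R'$, and by van Kampen's
theorem the images of the groups $\pi_1(V_j)$ generate $\pi_1(R')$.
Embed in $V_j-R$ a bouquet of circles which generates $\pi_1(V_j)$ and
meets $\del R'$ exactly at its vertex. Drill out of $R'$ thin regular
neighborhoods $N_j$ of these bouquets, and call the result $T$.

The bouquets have codimension at least 3. So $T$ is connected,
$\pi_1(T)\to\pi_1(R')$ is an isomorphism, and the frontier of $N_j$ is
connected and carries all of $\pi_1(N_j)$, hence all of $\pi_1(V_j)$.
These frontiers lie in distinct components of $\del T$. Thus $T$ is
$\del$-generated.
\end{proof}

\begin{proof}[Proof for $n=3$]
Let $\mathcal C$ be the class of submanifolds of $W$ obtained from a
compact 3-dimensional submanifold bounded by spheres by attaching
finitely many 1-handles in succession. Their components are
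$\del$-generated. Indeed, a domain bounded by spheres is simply
connected, its group being a free factor of $\pi_1(W)$. A 1-handle
joining two components forms the free product of their groups, and
merges two boundary surfaces into one which carries the images of
both. A 1-handle with both feet on one component has both feet on one
boundary surface, and adds a free generator lying on the new surface.

It remains to show that every compact 3-dimensional submanifold $R$,
connected or not, lies in the interior of a member of $\mathcal C$. We
use induction on the sum of the squares of the genera of the
components of $\del R$. If the sum is zero, thicken $R$. Otherwise
some component of $\del R$ is not $\pi_1$-injective in $W$. The loop
theorem (\cite[Chapters~4 and~6]{He}) then gives an embedded disk
meeting $\del R$ exactly in its boundary, which is essential in
$\del R$. Compressing $\del R$ along this disk lowers the sum.

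If the disk lies outside $R$, add it to $R$ as a 2-handle and apply
the inductive hypothesis. If it lies inside, then $R=R'\cup h$, where
$h$ is a 1-handle with core $\alpha$, and by induction
$R'\subset\inte N$ for some $N\in\mathcal C$. Make $\del N$ transverse
to $\alpha$ and thicken the arcs of $\alpha-\inte N$. This adds
1-handles to $N$, giving $N'\in\mathcal C$ with
$R'\cup\alpha\subset\inte N'$. An ambient isotopy which thins $h$
carries $R$ into $\inte N'$, and its inverse carries $N'$ to the
required member of $\mathcal C$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of (a)]
Consider an exhaustion by $\del$-generated domains. After passing to a
subsequence, any two consecutive terms satisfy
$T\subset\inte M\subset M\subset T'$ for some simply connected domain
$M$. Apply \eqref{vk} with $Y_j=V_j\cap M$. It says that the finitely
generated group $D$ is the normal closure of the image of $K$. So the
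image of $D$ in $C$ is a witness, and $(T',T)$ is stably compressible
by Lemma~\ref{alg}.
\end{proof}

\noindent
For the converse we read \eqref{vk} in the other direction.

\begin{proposition}\label{cells}
Let $T$ be $\del$-generated and let $(T',T)$ be stably compressible.
Then there are polyhedra $Y_j$, obtained from the $S_j$ by attaching
finitely many 1-cells and 2-cells, such that
$L=T\cup Y_1\cup\dots\cup Y_m$ is simply connected and the inclusion
of $T$ extends to a PL map $g:L\to W$ with $g(Y_j)\subset V_j$.
\end{proposition}

\begin{proof}
Lemmas \ref{alg} and \ref{split} give a witness $H=H_1*\dots*H_m$.
Attach finitely many loops to $S_j$ at its base point, and map them to
loops in $V_j$ generating $H_j$. For each element of the kernel of the
resulting homomorphism to $\pi_1(V_j)$, attach a 2-cell and map it to
a null-homotopy in $V_j$. We obtain a possibly infinite complex
$\widehat Y_j$ and a map $\widehat Y_j\to V_j$ which identifies
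$\pi_1(\widehat Y_j)$ with $H_j$. By \eqref{vk},
\[
\pi_1(T\cup\widehat Y_1\cup\dots\cup\widehat Y_m)
=H/\ncl{\psi(K)}{H}=1.
\]
The union of $T$ and the added loops has finitely generated
fundamental group. Null-homotopies of its generators involve only
finitely many of the added 2-cells. Keep those and discard the others.
\end{proof}

\begin{remark}
The base paths cause no ambiguity. The proof of (a) works for every
choice making $\varphi$ onto. That of Proposition~\ref{cells} works if
$(\varphi,\psi)$ is stably compressible for any choice at all: in the
pushout $\psi(K)$ dies, hence so do $H$ and $\varphi(A)$, and
$\varphi(A)$ normally generates $B$ whatever the paths.
\end{remark}

\begin{proof}[Proof of (b) and (c) for $n\neq3$]
If $n\leq2$, then $W$ is $\mathbb R$ or $\mathbb R^2$, which is g.s.c.
Let $n\geq5$ and let $Q\subset W$ be compact. By Lemma~\ref{exist} and
end compressibility, Proposition~\ref{cells} applies to some pair
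$(T',T)$ with $Q\subset\inte T$. Push $g(Y_j-S_j)$ into the interior
of $V_j$ along a collar. Since $2+2<n$, general position
(\cite[Chapter~5]{RS}) makes $g|_{Y_j}$ an embedding into $V_j$, by a
homotopy fixed on $S_j$. Then $g(L)$ is a compact simply connected
subpolyhedron containing $Q$.
\end{proof}

\subsection{The case of dimension 3}

\begin{proof}[Proof of (b) for $n=3$]
Let $Q$ be a domain. As above, Proposition~\ref{cells} gives $T$ with
$Q\subset\inte T$, a compact simply connected polyhedron $L\supset T$,
and a map $g:L\to W$ which is the inclusion on $T$ and sends
$L-\inte T$ into $W-\inte T$. Triangulate so that $g$ is simplicial.
Homology is taken mod 2.

\vspace{0.1cm}\noindent
\emph{Step 1: $\del T$ is homologous in $W-Q$ to a sum of singular
spheres.}
Put $U_0=W$ and $g_0=g$. Given $g_k:L\to U_k$ with image $L_k$, let
$U_{k+1}$ be the universal covering of an open regular neighborhood of
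$L_k$ in $U_k$, and let $g_{k+1}$ be a lift of $g_k$. Then $L_{k+1}$
is a subcomplex of the universal covering of $L_k$, and
$L\to L_{k+1}\to L_k$ are simplicial surjections. The number of
simplices of $L_k$ is thus non-decreasing and bounded, so
$L_{k+1}\to L_k$ is an isomorphism for some $k$. The universal
covering of this $L_k$ has a section, so $\pi_1(L_k)=1$.

Let $p:U_k\to W$ be the projection. Since $pg_k=g$, the map $g_k$
embeds $T$, which we identify with its image, and $p(L_k-\inte T)$
misses $Q$. So does $p(N-\inte T)$, for a small regular neighborhood
$N$ of $L_k$ in $U_k$. Hence $[\del T]=p_*[\del N]$ in $H_2(W-Q)$.
Finally, $N$ is a compact simply connected 3-manifold, so $\del N$
consists of spheres.

\vspace{0.1cm}\noindent
\emph{Step 2: the spheres can be taken embedded and disjoint.}
The sphere theorem (\cite[Theorem~4.3]{He}) states that a proper
$\pi_1$-invariant subgroup of $\pi_2$ of an orientable 3-manifold
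omits the class of some embedded sphere. In each component of $W-Q$,
the elements of $\pi_2$ homologous to sums of embedded spheres form an
invariant subgroup, which must therefore be all of $\pi_2$.

We make the spheres disjoint one at a time. Let $\Sigma$ be a disjoint
union of spheres and $\Sigma'$ a further sphere transverse to it.
Surgery on $\Sigma$ along an innermost disk of $\Sigma'$ yields a
disjoint union of spheres in the same homology class, meeting
$\Sigma'$ in fewer circles. When no circle is left, add $\Sigma'$ to
$\Sigma$.

\vspace{0.1cm}\noindent
\emph{Step 3: conclusion.}
We now have $\del T+\Sigma=\del c$, where $\Sigma$ is a disjoint union
of spheres and $c$ is a finite chain in a fine triangulation of $W$,
both missing $Q$. The chain $T+c$ is a compact submanifold which
contains $Q$ and has boundary $\Sigma$. Its component containing $Q$
is bounded by spheres, and hence is simply connected.
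\end{proof}

\begin{proof}[Proof of (c) for $n=3$]
By the above, any compact set lies in a domain bounded by spheres. By
irreducibility these spheres bound balls, and one of the balls
contains the domain, since otherwise $W$ would be closed. So $W$ is
exhausted by balls. By the PL annulus theorem (\cite[Chapter~3]{RS})
each is obtained from the preceding one by adding a collar. This
completes the proof of Theorem~\ref{main}.
\end{proof}

\section{The g.s.c.\ in high dimensions}

\subsection{W.g.s.c.\ manifolds which are not g.s.c.}

\begin{lemma}\label{nec}
A g.s.c.\ open manifold has the Tucker property.
\end{lemma}

\begin{proof}
Given a domain $T$, choose a stage $X_i$ of the handle decomposition
with $T\subset\inte X_i$. Then $W-\inte T$ is built from the compact
manifold $X_i-\inte T$ by adding collars and handles of index at least
2. These neither create nor join components, and they add no
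generators to the fundamental groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $G=\langle t,a\mid t^2,\,a^3,\,(ta)^2\rangle$ be the symmetric
group on three letters. Since $n\geq4$, there is a closed orientable
$n$-manifold with fundamental group $G$. Remove from it open tubular
neighborhoods of two disjoint circles, both representing $t$. The
result $E$ has $\pi_1(E)=G$. Its boundary consists of two copies of
$S^1\times S^{n-2}$, and the generator of the fundamental group of
each maps to $t$. Glue copies of $E$ end to end and cap off the first:
\[
W=(D^2\times S^{n-2})\cup E_1\cup E_2\cup\cdots .
\]
By van Kampen's theorem,
\[
\pi_1(E_1\cup\dots\cup E_k)=
\langle t,a_1,\dots,a_k\mid t^2,\ a_i^3,\ (ta_i)^2\ \ (i\leq k)\rangle .
\]
The cap kills $t$. The relations then read $a_i^3=a_i^2=1$, so every
$a_i$ dies too. Thus the domains
$(D^2\times S^{n-2})\cup E_1\cup\dots\cup E_k$ are simply connected,
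and $W$ is w.g.s.c.

The complement of the interior of the cap has the group with the same
presentation on all of $t,a_1,a_2,\dots$. A finite subset of this
group lies in the subgroup generated by $t,a_1,\dots,a_k$ for some
$k$. That subgroup does not contain $a_{k+1}$, as one sees by mapping
to $G$ with $t\mapsto t$, $a_{k+1}\mapsto a$ and all other
$a_i\mapsto1$. So the group is not finitely generated, and $W$ is not
g.s.c.\ by Lemma~\ref{nec}.
\end{proof}

\subsection{Proof of Theorem \ref{tucker}}

\noindent
We use the following case of Wall's theorem (\cite{Wa}). \emph{Let $V$
be a compact connected manifold of dimension at least 5, and let $S$
be a component of $\del V$ such that $\pi_1(S)\to\pi_1(V)$ is onto.
Then $V$ is obtained from a collar on $S$ by attaching handles of
index at least 2.}

\vspace{0.2cm}\noindent
By Lemma~\ref{nec} it remains to treat a simply connected $W$ with the
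Tucker property and $n\geq5$. Call a domain $T$ \emph{good} if
$\pi_1(\del U)\to\pi_1(U)$ is onto for every component $U$ of
$W-\inte T$. A ball is good, its complement being simply connected.

\begin{lemma}\label{step}
Let $T$ be good and let $R$ be a domain with $T\subset\inte R$. Then
there is a good domain $T'\supset R$ such that
$\pi_1(\del U)\to\pi_1(U\cap T')$ is onto for every component $U$ of
$W-\inte T$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_m$ be the components of $W-\inte R$. Their groups are
finitely generated. As in Proposition~\ref{cells}, attach to
$\del P_j$ finitely many loops and a family of 2-cells, so as to obtain
a map $\widehat Y_j\to P_j$ inducing an isomorphism on $\pi_1$. For
each $U$, let $\widehat Z_U$ be the union of $U\cap R$ and those
$\widehat Y_j$ with $P_j\subset U$. By van Kampen's theorem
$\pi_1(\widehat Z_U)\to\pi_1(U)$ is an isomorphism, so
$\pi_1(\del U)\to\pi_1(\widehat Z_U)$ is onto.

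The union of $U\cap R$ and its added loops has finitely generated
fundamental group, and based homotopies of the generators into
$\del U$ involve only finitely many of the added 2-cells. Discard the
others. We are left with compact polyhedra $Y_j$ and $Z_U$ for which
\[
\pi_1(\del U)\to\pi_1(Z_U)\quad\text{and}\quad
\pi_1(Y_j)\to\pi_1(P_j)
\]
are onto. Embed each $Y_j$ in $P_j$ by general position, keeping
$\del P_j$ fixed, and let $T'$ be a regular neighborhood of
$R\cup Y_1\cup\dots\cup Y_m$. Then $U\cap T'$ deformation retracts to
$Z_U$, which gives the asserted surjectivity.

It remains to see that $T'$ is good. Put $N_j=P_j\cap T'$, a regular
neighborhood of $Y_j$ in $P_j$, and $P_j'=P_j-\inte T'$. Then
$N_j-Y_j$ deformation retracts to $\del P_j'$, and $P_j-Y_j$ to
$P_j'$. Deleting $Y_j$ from $N_j$ or from $P_j$ removes a boundary
component and a polyhedron of codimension at least 3, so it affects
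neither connectedness nor $\pi_1$. Hence
$\pi_1(\del P_j')\to\pi_1(P_j')$ is identified with the surjection
$\pi_1(N_j)=\pi_1(Y_j)\to\pi_1(P_j)$.
\end{proof}

\noindent
Start from a ball $X_0$ and apply Lemma~\ref{step} repeatedly, with
domains $R$ exhausting $W$. This gives an exhaustion $(X_i)$ in which
$\pi_1(V\cap X_i)\to\pi_1(V)$ is onto for every component $V$ of
$X_{i+1}-\inte X_i$. Wall's theorem, applied to each $V$, shows that
$W$ is g.s.c. \qed

\end{document}
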